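# LIGHT RAYS CAPTURED WITHOUT HORIZONS AND THE NUMBER OF IMAGES IN GENERAL RELATIVITY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Morse theory predicts infinitely many images of an event when space is not contractible, and an odd or infinite number when it is. These predictions rest on a hypothesis that is usually read as the absence of horizons. We show that both are false in stationary, globally hyperbolic spacetimes without horizons. Every simply connected 3-manifold that is the interior of a compact manifold carries such a spacetime in which an observer sees each event at most three times, with open sets of events seen exactly once and exactly twice. The cause is a stable attractor for light rays which signals can enter and leave. It also yields a smooth body without horizon that has exactly the shadow and the images of a Schwarzschild black hole.

## INTRODUCTION

By Fermat's principle, the light rays from an event $p$ to an observer $\gamma$ are the critical points of the arrival time on a space $\mathcal B$ of lightlike paths. Uhlenbeck [20] obtained Morse relations for them in globally hyperbolic spacetimes. Giannoni, Masiello and Piccione [10] proved such relations under much weaker assumptions, in terms of the homology of $\mathcal B$.

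To pass from $\mathcal B$ to the spacetime $\mathcal M$, one needs the further hypothesis called $\mathrm L_3$ in [10]: *$\mathcal B$ has the homotopy type of the based loop space of $\mathcal M$.* Together with Serre's theorem [19], it gives the two standard predictions of the theory, for $p$ and $\gamma$ nonconjugate [10, Theorem 1.11]:

**(A)** If $\mathcal M$ is not contractible, there are infinitely many images.

**(B)** If $\mathcal M$ is contractible, the number of images is odd or infinite.

The first is applied to black holes [12]. The second is the odd number theorem of gravitational lensing [1, 13].

Hypothesis $\mathrm L_3$ is known under Uhlenbeck's growth condition, in the presence of a suitable everywhere timelike conformal Killing field [3, 9], and under a condition given in [10, Appendix A]. As noted in [10], the topology of $\mathcal B$ is not known in general. Some assumption is needed, since a horizon can cut off the later images, as in de Sitter space; see also Gottlieb's examples [11]. Accordingly, these conditions are commonly explained as a prohibition of horizons [16, 17]. See [2] for a recent survey.

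The natural question is whether the absence of horizons is enough. We answer it in the negative, and we determine what remains true.

- Both (A) and (B) fail in stationary, globally hyperbolic spacetimes without horizons. On the sphere, the failure persists under perturbation of the metric.
- The number of images is still at least the order of the fundamental group. For closed 3-manifolds this bound is optimal, if stationarity is required only from some time on.
- A smooth transparent body without horizon can swallow every light ray that a Schwarzschild black hole would swallow.

The mechanism is the following. A converging wave front with astigmatism passes through a stage at which it has the shape of an astroid. Two opposite sides then face outwards, and the other two face inwards. We stop the front forever at this stage. Each side becomes a one-way membrane, but the region inside can be entered through two sides and left through the others. So no horizon forms, although the light of the front never comes out.

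The construction was suggested by Fiedorowicz's finite monoid whose classifying space is a 2-sphere [8]: paths that cannot be reversed need not detect the loop space. Attractors for rays are known for internal waves in fluids [6], and Eskin [7] obtained horizons from limit cycles of light rays in ergoregions. For causality in the presence of ergoregions see [4], and for compact objects that imitate black holes see [5]. We do not know of an earlier attractor for light rays in a spacetime without horizons.

## 1. STATEMENT OF THE RESULTS AND DISCUSSION OF THE ASSUMPTIONS

Let $\Sigma$ be a connected manifold. By a *stationary spacetime* we mean $\mathcal M=\mathbb R\times\Sigma$ with a smooth metric

$$g=\Omega^2\big(-dt^2+h(dX-V\,dt,\;dX-V\,dt)\big),\tag{1.1}$$

whose slices $\{t\}\times\Sigma$ are Cauchy hypersurfaces. Here $\Omega>0$ is a function, $h$ a Riemannian metric and $V$ a vector field on $\Sigma$, and $t$ increases towards the future.

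As in the theory of black holes, we allow an *ergoregion* $\{|V|_h\ge1\}$, where the Killing field $\partial_t$ is not timelike. An *observer* is a line $\gamma=\mathbb R\times\{q\}$ with $q$ outside the ergoregion. We write $N(p)$ for the number of future pointing light rays from $p$ to $\gamma$.

**Definition 1.1.** *The spacetime is horizon-free if $I^+(\gamma)=I^-(\gamma)=\mathcal M$.*

Call a path in $\Sigma$ *admissible* if it is the projection of a future pointing timelike curve. Definition 1.1 says that every point of $\Sigma$ can be joined to $q$, and $q$ to it, by admissible paths. If $\Sigma$ is compact, the travel times can be taken bounded. In that case $I^\pm(\sigma)=\mathcal M$ for every inextendible causal curve $\sigma$.

Our main result is the following.

**Theorem 1.2.** *Let $n\ge3$, $k\ge0$, and let $\Sigma$ be the sphere $S^n$ with $k$ points removed. There are a horizon-free stationary spacetime $\mathbb R\times\Sigma$ and an observer $\gamma$ such that:*

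*(a) $1\le N(p)\le3$ for every event $p\notin\gamma$, and no light ray leaves $\gamma$ and returns to it;*

*(b) for $j=1$ and for $j=2$ there is a nonempty open set of events $p$, nonconjugate to $\gamma$, with $N(p)=j$.*

For $k=1$ we have $\Sigma=\mathbb R^n$, and (B) fails. For $k\ne1$, (A) fails. This includes the closed universe $S^3$ and the topology $S^2\times\mathbb R$ of a black hole exterior.

**Theorem 1.3.** *For $k=0$, every stationary metric sufficiently $C^2$-close to that of Theorem 1.2 is horizon-free and satisfies (b).*

**Theorem 1.4.** *Let $0<\varepsilon<m$. There is a horizon-free stationary spacetime $\mathbb R\times\mathbb R^3$, equal outside a compact spatial region to the part $r\ge2m+\varepsilon$ of the Schwarzschild spacetime of mass $m$, in which a light ray passing from $r\ge3m$ into the interior of the sphere $r=3m$ never comes out.*

*Hence the light rays between events with $r\ge3m$ are exactly those of the black hole.*

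The next result shows what topology still implies.

**Theorem 1.5.** *Consider globally hyperbolic spacetimes $\mathbb R\times\Sigma$ that coincide with a horizon-free stationary spacetime for large $t$, with $\gamma=\mathbb R\times\{q\}$ timelike.*

*(a) In each of them, $N(p)\ge|\pi_1(\Sigma)|$ for every $p\notin\gamma$.*

*(b) If $\Sigma$ is a closed 3-manifold, equality occurs for some such spacetime and some $p$.*

*(c) The interior of a compact 3-manifold carries a horizon-free stationary spacetime with an event $p\notin\gamma$ seen exactly once if and only if it is simply connected.*

**Remark 1.6.** By global hyperbolicity, the pairs $(p,\gamma)$ in Theorem 1.2(b) satisfy assumptions (1)–(6), $\mathrm L_1$ and $\mathrm L_2$ of [10], with $\Lambda=\mathcal M$. So the Morse relations of [10] in terms of $\mathcal B$ hold for them. It is $\mathrm L_3$ that fails.

**Remark 1.7.** No field equations or energy conditions are imposed. The captured rays in Proposition 4.4 below are blueshifted without bound and have finite affine length. The examples of Theorem 1.2 with $k\ge1$ are not asymptotically flat, and we do not decide whether (B) can fail for an asymptotically flat lens.

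## 2. STATIONARY METRICS AND THEIR HAMILTONIANS

The factor $\Omega$ affects neither causality nor light rays, so we take $\Omega=1$. Set

$$H(X,\xi)=|\xi|_h+\xi(V),\qquad \xi\in T^*_X\Sigma .$$

The dual metric of (1.1) is $-(\tau+\xi(V))^2+|\xi|_h^2$. Hence the future pointing light rays, parameterized by $t$, are the curves $(t,X(t))$ where $(X(t),\xi(t))$ is an orbit of the Hamiltonian flow of $H$. By homogeneity, this flow descends to a contact flow on the cosphere bundle $S^*\Sigma$.

A vector $\partial_t+v$ is timelike if and only if $|v-V|_h<1$. In particular, $X$ is outside the ergoregion if and only if $H(X,\xi)>0$ for all $\xi\ne0$.

**Lemma 2.1.** *Let $\sigma$ be a regular smooth path in $\Sigma$. If $H(\sigma,\xi)>0$ whenever $\xi\neq0$ and $\xi(\dot\sigma)\ge0$, then $\sigma$ is admissible.*

**Proof.** At each point, the half-line $\mathbb R_+\dot\sigma$ meets the open ball $\{|v-V|_h<1\}$. Otherwise some $\xi\ne0$ would be nonnegative on the half-line and nonpositive on the ball, which gives $H(\xi)\le0$.

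The numbers $a>0$ with $a\dot\sigma$ in the ball form an open interval. So we can choose $a$ smoothly along $\sigma$ and put $dt=ds/a$. ∎

On open subsets of $\mathbb R^n$ we use Hamiltonians

$$H=c(X)|\xi|+\langle V(X),\xi\rangle,\qquad c>0,\tag{2.1}$$

which correspond to $h=c^{-2}dX^2$. They form a convex set, so they can be glued by partitions of unity.

We shall first prescribe the future light cone of an event and then find $H$. Reversing time at the end gives Theorem 1.2.

## 3. A FAMILY OF WAVE FRONTS

Write $X=(x,y)\in\mathbb R\times\mathbb R^{n-1}$ and $\omega=(\alpha,\beta)\in S^{n-1}$, and let $e=(1,0)$. Define

$$S_0(X,\omega)=\langle X,\omega\rangle-\tfrac12|\beta|^2,\qquad u_0(X)=\max_\omega S_0(X,\omega).$$

A *root over $X$* is a critical point $\omega$ of $S_0(X,\cdot)$. With a Lagrange multiplier $\lambda$, roots are given by

$$x=\lambda\alpha,\qquad y=(\lambda+1)\beta,\qquad\text{and then}\qquad S_0=\lambda+\tfrac12|\beta|^2.\tag{3.1}$$

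So the pairs $(X,\omega)$ with $\omega$ a root over $X$ form a manifold $L\cong S^{n-1}\times\mathbb R$. Let $\pi:L\to\mathbb R^n$ be the projection.

At a root, the Hessian of $-S_0(X,\cdot)$ has the eigenvalue $\lambda+\alpha^2$ once and the eigenvalue $\lambda+1$ with multiplicity $n-2$. A root with $\lambda>-1$ is *of the first kind* if $\lambda>-\alpha^2$, and *of the second kind* otherwise. Roots of the first kind are nondegenerate, so $\pi$ is a local diffeomorphism at them.

**Lemma 3.1.**

*(a) Over each point there are at most three roots with $\lambda>-1$, and at most two are of the first kind.*

*(b) A root with $\lambda\ge0$ maximizes $S_0(X,\cdot)$. If $|X|>1$, there is exactly one root with $\lambda\ge-1$, and it has $\lambda>0$.*

*(c) Roots of the second kind with $S_0\ge0$ lie over the compact set*

$$Q=\{|x|\le3^{-3/2},\ \tfrac12\le|y|\le1\}.$$

**Proof.** (a) Suppose $x\ne0$ and $y\ne0$. Then $\lambda$ determines $\omega$ and solves

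$$f(\lambda):=\frac{x^2}{\lambda^2}+\frac{|y|^2}{(\lambda+1)^2}=1 .$$

There is one positive solution. There are at most two in $(-1,0)$, where $f$ is strictly convex. At a solution,

$$f'=-\frac{2(\lambda+\alpha^2)}{\lambda(\lambda+1)},$$

so at most one of the latter two is of the first kind.

If $y=0$, the only possibilities are $\omega=\pm e$. If $x=0\ne y$, they are $(0,y/|y|)$ with $\lambda=|y|-1$ and, when $|y|<1$, the two roots $(\pm\sqrt{1-|y|^2},\,y)$ with $\lambda=0$. In the latter case $(0,y/|y|)$ is of the second kind.

(b) For a root $\omega$ and any $\omega'=(\alpha',\beta')$,

$$2\big(S_0(X,\omega)-S_0(X,\omega')\big)=\lambda|\omega-\omega'|^2+|\beta-\beta'|^2 .$$

This proves the first claim. By (3.1), $-1\le\lambda\le0$ implies $|X|\le1$. The second claim then follows from the list in (a).

(c) Here $-\frac12|\beta|^2\le\lambda\le-\alpha^2$, so $\alpha^2\le\frac13$. Therefore

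$$|x|\le\tfrac12|\alpha|(1-\alpha^2)\le3^{-3/2},\qquad 1\ge|y|\ge|\beta|-\tfrac12|\beta|^3\ge\tfrac12 .\qquad∎$$

We record some properties of $u_0$. It is positive off the origin, it satisfies $|X|-\frac12\le u_0\le|X|$, and $u_0(0,y)=\frac12|y|^2$ for $|y|\le1$. For $|X|>1$ it is smooth, and (3.1) gives $du_0=d|X|+O(1/|X|)$.

We now modify $S_0$ near the origin and near infinity. Fix a smooth $\zeta:\mathbb R^n\to[0,1]$, equal to $1$ for $|X|\le\frac12$ and supported in $|X|<1$. Let $\delta>0$ be small, and let $C$ be a set of $k$ points in $\{x=0,\ |y|<\delta/2\}$. Choose a smooth $\varphi(y)$ vanishing exactly on $C$, with $0\le\varphi\le\delta^2/2$ and $|d\varphi|\le\delta$. Put

$$\psi(X)=\zeta(X/\delta)\big(\tfrac12|y|^2-\varphi(y)\big)+\big(1-\zeta(\delta X)\big)\big(u_0(X)-|X|\big),$$

$$S=S_0-\psi,\qquad u=u_0-\psi,\qquad \xi(X,\omega)=-d_XS=-\omega+d\psi .$$

Then $|d\psi|=O(\delta)$, and $\psi=0$ for $\delta\le|X|\le1/(2\delta)$. The functions $S$ and $S_0$ have the same roots. For small $\delta$, the map $(X,\omega)\mapsto(X,[\xi(X,\omega)])$ identifies $\mathbb R^n\times S^{n-1}$ with $S^*\mathbb R^n$.

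A root is *active* if $S\ge0$, and *frozen* if $S=0$. Let $\Gamma$ be the set of pairs $(X,\xi)$, with $X\in\mathbb R^n\setminus C$ and $\xi=(\xi_x,\xi_y)\ne0$, that satisfy at least one of the following conditions:

(i) $|y|\le\frac13$ and $x\xi_x\le0$;

(ii) $|y|\ge\frac13$ and $\langle y,\xi_y\rangle\ge0$;

(iii) $|X|\ge2$.

This set is closed in $T^*(\mathbb R^n\setminus C)\setminus0$. Finally, let $D=\{x=0,\ |y|\le\frac13\}\setminus C$.

**Lemma 3.2.** *For $\delta$ small the following hold.*

*(a) Active roots have $\lambda>-1$, and those of the second kind lie over $Q$.*

*(b) $u=0$ on $C$, $u>0$ elsewhere, and $u=|X|$ for $|X|\ge1/\delta$.*

*(c) There is exactly one active root over each $X$ with $|X|>1$, and there are exactly two over each point of $D$. These roots are of the first kind and have $S>0$.*

*(d) If $\omega$ is a frozen root over $X\notin C$, then $(X,\xi(X,\omega))\notin\Gamma$.*

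**Proof.** Where $\psi=0$, (a) follows from (3.1) and Lemma 3.1(c). For $|X|\ge1/(2\delta)$ we have $-\frac12\le\psi\le0$. An active root there has $\lambda\ge-1$, and Lemma 3.1(b) applies.

For $|X|\le\delta$, an active root has $\lambda\ge-\frac12-\delta^2$. Over the origin, the only roots with $\lambda>-1$ are $\pm e$, and they are nondegenerate. So an active root over $|X|\le\delta$ belongs to one of two smooth branches $\omega_\pm(X)$ of the first kind, close to $\pm e$. This proves (a).

The values $u_\pm$ of $S$ on these branches satisfy $\pm\partial_xu_\pm\ge\frac12$. At $x=0$ both equal

$$\big(1-\zeta(X/\delta)\big)\tfrac12|y|^2+\zeta(X/\delta)\varphi(y),$$

which is nonnegative and vanishes exactly on $C$. Since $u=\max(u_+,u_-)$ near the origin and $u\ge u_0$ for $|X|\ge\delta$, we obtain (b). Statement (c) follows from (a), (b) and Lemma 3.1.

For (d), a frozen root over $X\notin C$ is not a maximum point, by (b). Hence $-1<\lambda<0$ and $|X|\le1$, which excludes (iii).

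If $|y|\ge\frac13$, then $\xi=-\omega$ and $\langle y,\xi_y\rangle=-|y|^2/(\lambda+1)<0$. This excludes (ii).

If $|y|\le\frac13$, the root is of the first kind. So $\alpha\ne0$ and $x\alpha=\lambda\alpha^2<0$. Where $d\psi\ne0$ we have $|\alpha|>\frac12>|d\psi|$. Thus $x\xi_x>0$, which excludes (i). ∎

## 4. CONSTRUCTION OF THE SPACETIME

Fix a smooth $\kappa:\mathbb R\to\mathbb R$, positive on $(0,\infty)$, with $\kappa(s)=s$ for $s\le2$ and $\kappa(s)=1+s^2$ for $s\ge3$. We look for a Hamiltonian that moves the front $\{S=s\}\subset L$ according to $\dot s=-\kappa(s)$.

The difficulty lies over $Q$, where three sheets must be given prescribed speeds and the sheets may coalesce. It is resolved by an explicit formula. On

$$U=\{|x|<\tfrac15,\ \tfrac25<|y|<\tfrac32\}\supset Q$$

let $\mu(X)\ge|y|$ be the smooth positive function defined by

$$\frac{x^2}{(\mu+1)^2}+\frac{|y|^2}{\mu^2}=1 .$$

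Thus $\nu=(\nu_x,\nu_y)=-\big(x/(\mu+1),\,y/\mu\big)$ is a unit vector. Define

$$H_*(X,\xi)=\frac12\Big(\mu|\xi|-\frac{\mu+2}{\mu+1}\,x\xi_x-\frac{\mu-1}{\mu}\,\langle y,\xi_y\rangle\Big).$$

**Lemma 4.1.** *For $X\in U$ and any $\omega\in S^{n-1}$, with $b=\nabla_\omega S_0$,*

$$2\big(1-\langle\omega,\nu\rangle\big)\big(H_*(X,-\omega)-S_0(X,\omega)\big)=-\langle b,\nu\rangle+|\beta|^2|\nu_y|^2-\langle\beta,\nu_y\rangle^2 .\tag{4.1}$$

*In particular, $H_*(X,-\omega)=S_0(X,\omega)$ at every root with $\lambda>-1$. Moreover, $H_*>0$ on $\Gamma$ over $U$.*

**Proof.** Put $A=\alpha\nu_x$ and $B=\langle\beta,\nu_y\rangle$. Then

$$\langle X,\omega\rangle=-(\mu+1)A-\mu B,\qquad \langle X,\nu\rangle=-\mu-\nu_x^2 .$$

Since $b=X-(0,\beta)-(\langle X,\omega\rangle-|\beta|^2)\omega$, we find

$$2(H_*-S_0)=\mu+\mu A+(\mu+1)B+|\beta|^2,$$

$$\langle b,\nu\rangle=-\mu-\nu_x^2-B+\big((\mu+1)A+\mu B+|\beta|^2\big)(A+B).$$

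Multiply the first line by $1-A-B$ and add the second. The result is

$$|\beta|^2-\nu_x^2+A^2-B^2=|\beta|^2|\nu_y|^2-B^2 ,$$

which is (4.1).

At a root with $\lambda>-1$ we have $b=0$, and $\beta$ is a negative multiple of $\nu_y$. So the right side of (4.1) vanishes and $\omega\ne\nu$. This gives $H_*=S_0$.

Over $U$, only condition (ii) occurs in $\Gamma$. Also $\frac{\mu+2}{\mu+1}|x|<\frac25<\mu$. If $\mu\le1$, then $2H_*\ge(\mu-\frac25)|\xi|$ on $\Gamma$. If $\mu>1$, then $2H_*\ge\big(\mu-\frac25-(\mu-1)\big)|\xi|$, because $|y|\le\mu$. ∎

**Proposition 4.2.** *There is a Hamiltonian (2.1) on $\mathbb R^n\setminus C$ such that:*

*(H1) $H(X,\xi(X,\omega))=\kappa(S(X,\omega))$ at every active root;*

*(H2) $H>0$ on $\Gamma$;*

*(H3) $H=(1+|X|^2)|\xi|$ for large $|X|$;*

*(H4) $c+|V|\le K\operatorname{dist}(X,C)$ near $C$, for some constant $K$.*

**Proof.** We give three types of local solutions of (H1) and (H2).

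*Type 1.* On $U$ take $H_*$. There $\psi=0$ and $S<2$, so Lemma 4.1 applies.

*Type 2.* The points outside $Q\cup C$ with exactly one active root form an open set. On it $u$ is smooth and $du\ne0$. Take

$$H=\kappa(u)\,|\xi|/|du| .$$

*Type 3.* Any other point $X_0\notin Q\cup C$ has exactly two active roots, both of the first kind, and $|X_0|\le1$. On a small ball around $X_0$ these roots extend to smooth branches, which contain all the active roots over the ball.

Let $S_1,S_2$ be the values of $S$ on the branches, and let $\xi_1,\xi_2$ be their covectors. The unit vectors $e_j=\xi_j/|\xi_j|$ are distinct. Take

$$H=\kappa(S_1)\,\frac{|\xi|-\langle e_2,\xi\rangle}{|\xi_1|-\langle e_2,\xi_1\rangle}+\kappa(S_2)\,\frac{|\xi|-\langle e_1,\xi\rangle}{|\xi_2|-\langle e_1,\xi_2\rangle}.\tag{4.2}$$

This satisfies (H1). At $X_0$ both $S_j$ are nonnegative and at least one is positive. Hence $c(X_0)>0$, and $H(X_0,\xi)>0$ unless $\xi$ is the direction of a frozen root. By Lemma 3.2(d), after shrinking the ball we have $c>0$ and (H2).

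Glue these solutions by a partition of unity. This preserves (H1), (H2) and the condition $c>0$. For $|X|\ge2$ only Type 2 is used, which gives (H3).

Near $C$, the only branches that occur are $\omega_\pm$. Their covectors are close to $\mp e$, and their values $u_\pm$ are smooth and vanish on $C$. So the local solutions satisfy (H4) with a common constant, and so does $H$. ∎

By (H3), $h$ is a round metric near infinity and $V=0$ there. Thus $H$ extends smoothly to

$$\Sigma=(\mathbb R^n\cup\{q\})\setminus C,\qquad q=\infty .$$

Let $g_+$ be the corresponding metric (1.1), and let $\gamma=\mathbb R\times\{q\}$.

**Proposition 4.3.** *The slices are Cauchy hypersurfaces for $g_+$, and $g_+$ is horizon-free.*

**Proof.** By (H4), the projection of a causal curve cannot approach $C$ in finite time. On a bounded time interval it therefore stays in a compact set and has bounded speed. This proves the first claim.

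By (H2) and Lemma 2.1, the following paths are admissible:

1. all paths in $\{|X|\ge2\}\cup\{q\}$, and all paths in $D$;
2. segments with $y$ constant and $|y|\le\frac13$, run so that $|x|$ decreases;
3. segments with $x$ constant and $|y|\ge\frac13$, run radially so that $|y|$ increases.

From $q$ we reach every point with $|y|\le\frac13$ by paths 1 and 2. From those points we reach every other point by a path 3.

Conversely, a point with $|y|\ge\frac13$ is joined to $q$ by paths 3 and 1. A point with $|y|<\frac13$ and $(0,y)\notin C$ is joined to $D$ by a path 2. It is then joined within the connected set $D$ to $|y|=\frac13$, and so to $q$.

The remaining points lie on finitely many lines. From each of them a nonempty open set can be reached by admissible paths, so they too are joined to $q$. ∎

**Proposition 4.4.** *For $X\in\Sigma\setminus\{q\}$, the future pointing light rays of $g_+$ from $(0,q)$ to the line $\mathbb R\times\{X\}$ correspond bijectively to the roots over $X$ with $S>0$. The arrival time of such a ray is*

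$$\theta=\int_S^\infty\frac{ds}{\kappa(s)} .$$

*If the root is of the first kind, the endpoints are not conjugate. No light ray from $(0,q)$ returns to $\gamma$.*

**Proof.** Let $L_+=\{S>0\}\subset L$. By Lemma 3.2(b), $\pi(L_+)$ does not meet $C$. Since $S-\lambda$ is bounded on $L$, the function $\theta:L_+\to(0,\infty)$ is proper.

Embed $L_+$ in $T^*\Sigma$ by

$$(X,\omega)\longmapsto\big(X,\ \xi(X,\omega)/\kappa(S)\big).$$

Since $d_\omega S=0$ on $L$, the Liouville form pulls back to $-dS/\kappa(S)=d\theta$. So the image is Lagrangian. By (H1), it lies in $\{H=1\}$.

The Hamiltonian vector field of $H$ is therefore tangent to $L_+$. The Liouville form takes the value $H=1$ on this field, so $\dot\theta=1$. By properness, each orbit in $L_+$ runs through all the values $\theta\in(0,\infty)$.

For small $\theta$, by (H3) and Lemma 3.2(b), $\theta$ is the round distance from $q$ and $L_+$ is the graph of its differential. Hence the orbits in $L_+$ are exactly the light rays issuing from $(0,q)$, and $(\theta,\pi):L_+\to\mathcal M$ parameterizes their union.

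At a root of the first kind this map is an immersion, so there is no conjugacy. Finally, $q\notin\pi(L_+)$. ∎

## 5. THE LIMIT FRONT IS AN ATTRACTOR

In this section $k=0$. By Proposition 4.4, the light rays from $(0,q)$ converge uniformly, in $S^*\Sigma$, to the set $\mathcal A$ of frozen roots. We show that $\mathcal A$ attracts all nearby rays as well.

**Proposition 5.1.** *The set $\mathcal A$ has arbitrarily small compact neighbourhoods in $S^*\Sigma$ along whose boundary the flow points strictly inwards.*

**Proof.** *Step 1: coordinates.* The map

$$(X,\omega)\longmapsto(\omega,b,z)=(\omega,\nabla_\omega S,S)$$

identifies $S^*\mathbb R^n$ with $TS^{n-1}\times\mathbb R$, because $|d\psi|<1$. It satisfies $dz-\langle b,d\omega\rangle=-\langle\xi,dX\rangle$, and $\mathcal A=\{b=0,\ z=0\}$.

Let $\eta=H(X,\xi(X,\omega))$. In canonical local coordinates the contact flow is

$$\dot\omega=\eta_b,\qquad \dot b=-\eta_\omega-\eta_z\,b,\qquad \dot z=-\eta+\langle b,\eta_b\rangle .$$

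By (H1), $\eta=z$ when $b=0$ and $0\le z\le2$. Hence

$$\eta=z+\langle Y(\omega),b\rangle+O(|b|^2+z^2)$$

for a vector field $Y$ on $S^{n-1}$. With $\rho=(|b|^2+z^2)^{1/2}$, it follows that

$$\dot\omega=Y+O(\rho),\qquad \frac{d}{dt}z^2=-2z^2+O(\rho^3),\qquad \frac d{dt}|b|^2=-2|b|^2-2\langle\nabla_bY,b\rangle+O(\rho^3).\tag{5.1}$$

*Step 2: the field $Y$.* All the local solutions in Proposition 4.2 vanish on $\mathcal A$. So $Y$ is obtained by gluing their fields with the same partition of unity.

No frozen root lies over the domain of Type 2. A solution of Type 3 contributes zero, for the following reason. At a frozen root, (4.2) shows that $H(X,\cdot)$ is critical at the covector of the root. Varying $\omega$ with $X$ fixed thus gives $\langle Y,db\rangle=0$. These variations $db$ span the tangent space, because the root is nondegenerate.

Consequently $Y=\chi Y_*$, where $0\le\chi\le1$ is the partition function of $U$ and $Y_*$ is the field of $H_*$.

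The quantity $|\beta|^2|\nu_y|^2-\langle\beta,\nu_y\rangle^2$ in (4.1) is nonnegative and vanishes on $L$ near $\mathcal A$. So it vanishes there to second order, and (4.1) gives

$$Y_*=-\frac{\nu-\langle\nu,\omega\rangle\,\omega}{2(1-\langle\nu,\omega\rangle)} .$$

On $\mathcal A$ over $U$ we have $\lambda=-\frac12|\beta|^2$ and $\nu_x=-\lambda\alpha/(\mu+1)$, and $\nu_y$ is a negative multiple of $\beta$. With $A,B$ as in Lemma 4.1, we obtain

$$Y_*=-\varrho\,\alpha\,\frac{\nabla\alpha}{|\nabla\alpha|^2},\qquad \varrho=\frac{|\lambda||\beta|^2/(\mu+1)-B}{2(1-A-B)}>0 .$$

At $\alpha=0$ we have $|\lambda|=\mu=\frac12$, $A=0$ and $B=-1$, so $\varrho=\frac13$.

*Step 3: a Lyapunov function.* Let $r=\chi\varrho$, extended by zero, so that $d\alpha(Y)=-r\alpha$. Let

$$E(\omega)=\max_{|w|=1}\big(-\langle\nabla_wY,w\rangle\big).$$

Where $r=0$, the field $Y$ vanishes to second order, since $\chi\ge0$. So $E=0$ there. Where $\alpha=0$, we have $E\le\frac13$. By compactness there is a constant $K$ with

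$$E\le\tfrac12+Kr\alpha^2\quad\text{on }S^{n-1}.$$

Set $F=e^{K\alpha^2}|b|^2+z^2$. By (5.1),

$$\dot F\le e^{K\alpha^2}|b|^2\big(-2Kr\alpha^2-2+2E\big)-2z^2+O(\rho^3)\le-F+O(F^{3/2}).$$

The sets $\{F\le\epsilon\}$, for small $\epsilon>0$, are the required neighbourhoods. ∎

## 6. PROOFS OF THEOREMS 1.2–1.5

**Proof of Theorem 1.2.** Let $g$ be the time reversal of $g_+$, obtained by replacing $V$ with $-V$. By Proposition 4.3 it is a horizon-free stationary spacetime. Its slices are diffeomorphic to the sphere with $k$ points removed.

By time reversal and translation, the light rays of $g$ from an event $(t,X)$ to $\gamma$ correspond to the light rays of $g_+$ from $(0,q)$ to $\mathbb R\times\{X\}$. By Proposition 4.4, no ray returns to $\gamma$, and for $X\neq q$ the number $N(t,X)$ is the number of roots over $X$ with $S>0$.

This number is at least one by Lemma 3.2(b). It is at most three by Lemmas 3.1(a) and 3.2(a). By Lemma 3.2(c), it equals one for $|X|>1$ and two near $D$, and in both cases the roots are of the first kind. ∎

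**Proof of Theorem 1.3.** We work with $g_+$. Each point of $\Sigma$ is joined to $q$ in both directions by admissible paths, and this survives small changes of the point and of the metric. Since $\Sigma$ is compact, nearby metrics are horizon-free.

Take $X_1$ with $|X_1|=2$, and take $X_2\in D$. Neither lies in $\pi(\mathcal A)$. Choose a neighbourhood $\mathcal N$ as in Proposition 5.1 whose projection misses both points. Choose $t_1$ such that all the rays from $(0,q)$ are in the interior of $\mathcal N$ at time $t_1$.

For a $C^2$-close metric, the flow on $S^*\Sigma$ is $C^1$-close. So $\mathcal N$ is still forward invariant, and it still contains these rays from time $t_1$ on.

Consider the map $S^*_q\Sigma\times[0,t_1]\to\Sigma$ that gives the positions of the rays. For $g_+$, the point $X_j$ is a regular value with exactly $j$ preimages, none on the boundary. This persists for nearby metrics and for points near $X_j$, and it gives (b). ∎

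**Proof of Theorem 1.4.** Take $g_+$ with $n=3$ and $k=0$. Fix a ball $\mathcal U=\{|X|\le R\}$ whose boundary lies in the region where (H3) holds and $u=|X|$.

The rays that enter $\mathcal U$ orthogonally are, up to time translation, the rays from $(0,q)$. They remain in $\mathcal U$ and reach the interior of a small trapping neighbourhood of $\mathcal A$. By continuity and Proposition 5.1, there is $\epsilon_0\in(0,1)$ with the following property: every ray entering $\mathcal U$ at an angle $\vartheta$ to the normal with $\sin\vartheta<\epsilon_0$ stays in $\mathcal U$ forever.

Replacing $(h,V)$ by $(a^2h,V/a)$ does not change the paths of the rays. Choose $a$ so large that the area radius $\rho_0$ of $\partial\mathcal U$ satisfies $3\sqrt3\,m<\epsilon_0\rho_0$.

The Schwarzschild metric has the form (1.1), with $V=0$, $\Omega^2=1-2m/r$ and

$$h=d\ell^2+\rho^2g_{S^2},\qquad \rho=r(1-2m/r)^{-1/2}.$$

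Here $\rho\ge3\sqrt3\,m$, with equality only at $r=3m$. Join $\mathcal U$ to the region $r\ge2m+\varepsilon$ by a spherical shell on which $V=0$ and $h$ has the same form, with $\rho>3\sqrt3\,m$. Extend $\Omega$ as a positive smooth function.

The result is a stationary spacetime on $\mathbb R\times\mathbb R^3$. It is horizon-free by the proof of Proposition 4.3, since the complement of $\mathcal U$ is connected and does not meet the ergoregion.

Outside $\mathcal U$, the quantity $J=\rho\sin\vartheta$ is constant along a ray, and $\dot\ell^{\,2}=1-J^2/\rho^2$. A ray that crosses $r=3m$ inwards has $J<3\sqrt3\,m$. So it has no turning point, and it reaches $\partial\mathcal U$ with $\sin\vartheta=J/\rho_0<\epsilon_0$. It never leaves $\mathcal U$ again.

In Schwarzschild spacetime, too, such a ray never returns. Hence in both spacetimes the rays with endpoints in $r\ge3m$ lie entirely in that region, where the two metrics agree. ∎

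**Proof of Theorem 1.5.** (a) First work in the universal cover of the stationary spacetime. Let $\gamma_a$, for $a\in\pi_1(\Sigma)$, be the lifts of $\gamma$. Let $P$ be the set of those $a$ for which $\gamma_a$ meets $I^+(\gamma_1)$. By stationarity, $P$ is a semigroup. Let $G$ be the group it generates.

By Definition 1.1, each event lies in $I^+(\gamma_a)\cap I^-(\gamma_{a'})$ for some $a$ and $a'$, and then $a^{-1}a'\in P$. So the coset $aG$ depends only on the event. It is locally constant, and along each $\gamma_a$ it equals $aG$. By connectedness, $G=\pi_1(\Sigma)$.

A finite subsemigroup of a group is a group. Therefore either $P=\pi_1(\Sigma)$ or $P$ is infinite.

Now let $\tilde p$ be a lift of $p$ to the universal cover of the given spacetime. Its future reaches the stationary region. So it meets some $\gamma_c$ there, and hence it meets $\gamma_{ca}$ for all $a\in P$.

By global hyperbolicity, each of these curves has a first point in $J^+(\tilde p)$. That point is joined to $\tilde p$ by a light ray. Different lifts give different rays from $p$ to $\gamma$, so $N(p)\ge|P|=|\pi_1(\Sigma)|$.

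(b) If $\pi_1(\Sigma)$ is infinite, both sides are infinite for any static product metric. Otherwise $\Sigma$ is a quotient of the round sphere $S^3$, by Perelman's theorem [14].

Start from the static round metric, and let $p=(0,p_0)$. All the rays from $p$ refocus at time $\pi$ at one point $o$. Take $\epsilon$ small, and choose $q\ne p_0$ at distance greater than $3\epsilon$ from $o$.

During the time interval $[\pi-3\epsilon,\pi-2\epsilon]$, the rays are outside the ball of radius $\epsilon$ around $o$. During that interval, deform $h$ and $V$ inside this ball so that it becomes a copy of $\mathcal U$ surrounded by a static, spherically symmetric shell. Keep the metric stationary afterwards. As in the preceding proof, this stationary metric is horizon-free.

The rays from $p$ enter $\mathcal U$ orthogonally and stay there. Before time $\pi-3\epsilon$, their lifts to $S^3$ meet each lift of $q$ exactly once. So $N(p)=|\pi_1(\Sigma)|$.

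(c) Necessity follows from (a). Conversely, the boundary of a compact simply connected 3-manifold consists of spheres. By the Poincaré conjecture [14], its interior is $S^3$ with finitely many points removed. Now apply Theorem 1.2. ∎

## APPENDIX A. A CONSEQUENCE FOR FINSLER GEODESICS

On a closed Riemannian $n$-manifold of diameter $d$, every point is the base of a geodesic loop of length at most $2nd$ [18]. Any two points are joined by two geodesics of length at most $2nd$ [15]. No bounds of this kind hold for non-reversible Finsler metrics.

**Proposition A.1.** *For $n\ge3$ and any $\ell>0$, there are a Finsler metric on $S^n$ with all distances at most $1$, and points $q\ne q'$, such that no geodesic loop at $q$, and at most one geodesic from $q$ to $q'$, has length at most $\ell$.*

**Proof.** Let $H$ be the Hamiltonian of $g_+$ for $k=0$. Choose $T$ such that any two points are joined by an admissible path with travel time at most $T$.

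Let $\phi$ be a smooth convex function with $\phi(s)=1$ for $s\le0$ and $\phi(s)=s$ for $s\ge2$. Put

$$H_\epsilon=\epsilon|\xi|_h\;\phi\!\left(\frac{H}{\epsilon|\xi|_h}\right).$$

The functions $\phi'$ and $\phi-s\phi'$ are nonnegative and do not vanish together. So the fibre Hessian of $H_\epsilon$ is at least a positive multiple of that of $|\xi|_h$. Since $H_\epsilon>0$, it is the dual norm of a Finsler metric. Since $H_\epsilon\ge H$, all its distances are at most $T$.

Up to time $\ell T$, the light rays from $(0,q)$ stay in a compact subset of $\{H>0\}\subset S^*\Sigma$. For small $\epsilon$, we have $H_\epsilon=H$ near that set. So these rays are exactly the unit speed geodesics from $q$ of length at most $\ell T$.

Take $q'$ with $|q'|=2$, apply Proposition 4.4 and Lemma 3.2(c), and divide the metric by $T$. ∎

## REFERENCES

[1] W. L. BURKE, Multiple gravitational imaging by distributed masses, *Astrophys. J.* **244**, L1 (1981).

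[2] E. CAPONIO, M. A. JAVALOYES, On the formulations of the Fermat principle in general relativity and beyond, arXiv:2605.01532 (2026).

[3] E. CAPONIO, M. A. JAVALOYES, A. MASIELLO, Morse theory of causal geodesics in a stationary spacetime via Morse theory of geodesics of a Finsler metric, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **27**, 857–876 (2010).

[4] E. CAPONIO, M. A. JAVALOYES, M. SÁNCHEZ, Wind Finslerian structures: from Zermelo's navigation to the causality of spacetimes, *Mem. Amer. Math. Soc.* **300** (2024).

[5] V. CARDOSO, P. PANI, Testing the nature of dark compact objects: a status report, *Living Rev. Relativ.* **22**, 4 (2019).

[6] Y. COLIN DE VERDIÈRE, L. SAINT-RAYMOND, Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0, *Comm. Pure Appl. Math.* **73**, 421–462 (2020).

[7] G. ESKIN, Inverse hyperbolic problems and optical black holes, *Comm. Math. Phys.* **297**, 817–839 (2010).

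[8] Z. FIEDOROWICZ, A counterexample to a group completion conjecture of J. C. Moore, *Algebr. Geom. Topol.* **2**, 33–35 (2002).

[9] D. FORTUNATO, F. GIANNONI, A. MASIELLO, A Fermat principle for stationary space-times and applications to light rays, *J. Geom. Phys.* **15**, 159–188 (1995).

[10] F. GIANNONI, A. MASIELLO, P. PICCIONE, The Fermat principle in General Relativity and applications, *J. Math. Phys.* **43**, 563–596 (2002). Our numbering refers to the arXiv version of June 1999.

[11] D. H. GOTTLIEB, A gravitational lens need not produce an odd number of images, *J. Math. Phys.* **35**, 5507–5510 (1994).

[12] W. HASSE, V. PERLICK, A Morse-theoretical analysis of gravitational lensing by a Kerr–Newman black hole, *J. Math. Phys.* **47**, 042503 (2006).

[13] R. H. McKENZIE, A gravitational lens produces an odd number of images, *J. Math. Phys.* **26**, 1592–1596 (1985).

[14] J. MORGAN, G. TIAN, *Ricci Flow and the Poincaré Conjecture*. Amer. Math. Soc., Providence, 2007.

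[15] A. NABUTOVSKY, R. ROTMAN, The length of the second shortest geodesic, *Comment. Math. Helv.* **84**, 747–755 (2009).

[16] V. PERLICK, Gravitational lensing from a spacetime perspective, *Living Rev. Relativ.* **7**, 9 (2004); updated version arXiv:1010.3416.

[17] V. PERLICK, Theoretical gravitational lensing. Beyond the weak-field small-angle approximation, arXiv:0708.0178 (2007).

[18] R. ROTMAN, The length of a shortest geodesic loop at a point, *J. Differential Geom.* **78**, 497–519 (2008).

[19] J.-P. SERRE, Homologie singulière des espaces fibrés, *Ann. of Math.* **54**, 425–505 (1951).

[20] K. UHLENBECK, A Morse theory for geodesics on a Lorentz manifold, *Topology* **14**, 69–90 (1975).
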